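\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\GN}{\mathbb{G}_N}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Time stamps and the optimal inversion of\\ sampled finite renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each point of a finite renewal process is retained with probability $q$, and the distribution $f_W$ of the original number of points is to be estimated from $N$ independent sampled processes. This is the flow size inversion problem of Internet traffic measurement. With the sampled counts alone, the parametric rate is known to be unattainable when $q<1/2$. We show that the times of the sampled points remove this barrier. An explicit estimator of $f_W(w)$ is asymptotically normal at rate $\sqrt N$ for every $q$, every $f_W$ and every unknown interrenewal distribution. We also determine the minimax error for all $N$ and all $q\le1/2$. Up to constants depending only on $w$, it is the smaller of $1$ and $K^{2w+1}/\sqrt{Nq^3}$, where $K=\min\{q^{-1/2},\log(e+Nq^3)\}$. A fixed accuracy therefore requires of the order of $q^{-3}$ flows, whereas counts alone require exponentially many in $1/q$. The optimal rate for estimating the entire distribution under heavy tails is obtained as well.
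\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Motivation}

A router on a fast link cannot record all the packets it forwards. A standard remedy is to keep each packet independently with a small probability $q$. The retained packets are grouped into flows, and one then tries to recover the distribution of the original flow sizes. This inversion problem goes back to Duffield, Lund and Thorup \cite{DLT} and Hohn and Veitch \cite{HV}.

The main findings have been negative. When $q<1/2$ and flow sizes are heavy-tailed, the unbiased estimator based on the numbers of sampled packets has infinite variance. No other use of these numbers attains the parametric rate. Later work has therefore regularized the estimator \cite{APJ}, changed the sampling scheme, or used protocol information such as TCP sequence numbers \cite{RTYB,TV}.

A sampled packet also carries the time at which it was seen. Antunes and Pipiras \cite{AP} modeled a flow as a finite renewal process and estimated its interrenewal distribution, using the count-based estimator of flow sizes as an input. This paper proceeds in the opposite direction and uses the times to estimate the sizes. In their model, this makes the parametric rate attainable for every $q$.

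\subsection{Statement of problem and goals}

A finite renewal process has $W\ge1$ renewals, separated by i.i.d.\ positive interrenewal times $D_1,\dots,D_{W-1}$ which are independent of $W$. Both the probability mass function (p.m.f.) $f_W$ and the interrenewal distribution $F_D$ are unknown and arbitrary. Each renewal is sampled independently with a known probability $q\in(0,1)$. We observe $N$ independent copies of
\[
X=(W_q,D_{q,1},\dots,D_{q,W_q-1}),
\]
where $W_q$ is the number of sampled renewals and the $D_{q,i}$ are the times between consecutive sampled renewals. As in \cite{AP}, empty processes are counted, so $N$ is known. The starting time of the original process is not observed.

Our goal is to estimate $f_W(w)$ and to determine the minimax error
\[
\R^{\rm time}_w(N,q)=\inf_{\widehat f}\ \sup_{f_W,F_D}\ \bigl(E|\widehat f-f_W(w)|^2\bigr)^{1/2}.
\]
Two other kinds of data serve as benchmarks. We write $\R^{\rm count}_w$ for the minimax error when only $W_q$ is observed. We write $\R^{\rm seq}_w$ when, in addition to $X$, one is told how many renewals were missed between consecutive sampled ones. The latter is an idealized form of sequence number information.

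\subsection{Inference procedure}

Put $p=1-q$, let $\phi(v)=Ee^{-vD_1}$, and let $V_q=\sum_iD_{q,i}$ be the sampled duration. The p.m.f.\ $f_W$ is a second difference of an auxiliary sequence $g$:
\[
f_W(w)=g(w-1)-2p\,g(w)+p^2g(w+1).
\]
Here $g(0)=P(W_q=1)/q$. For $m\ge1$, the usual inversion of binomial sampling suggests estimating $g(m)$ by averaging
\begin{equation}\label{e:Y}
Y_m=\binom{W_q-2}{m-1}\frac{(-p)^{W_q-m-1}}{q^{W_q}}\,1_{\{W_q\ge m+1\}}.
\end{equation}
When $q<1/2$, this variable grows exponentially in $W_q$. However, a process with many renewals also lasts long. We show that, for large $v$, the damped variable $Y_me^{-vV_q}$ has finite variance whatever $f_W$ is, and that
\begin{equation}\label{e:key}
E[Y_me^{-vV_q}]=g(m)\phi(v)^m.
\end{equation}
The damping thus changes the mean only by the factor $\phi(v)^m$. We remove this factor by choosing $v$ from the data so that $\phi(v)$ is close to a prescribed number. The choice is made through a monotone scalar equation which involves only the processes with two or three sampled renewals.

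For very small $q$ a second estimator is better. The sampled times give access to the generating function of $W$ on an interval adjacent to the origin. We estimate it at Chebyshev nodes and read off the coefficients of the interpolating polynomial.

\subsection{Contributions to the literature}

The first estimator is asymptotically normal at rate $\sqrt N$ for every $q\in(0,1)$, with no condition on the tail of $f_W$ and no condition on $F_D$ (Theorem \ref{t:clt}). The corresponding result for the estimator of \cite{HV} is \cite[Theorem 4.1]{AP}. For $q<1/2$ it requires an exponential moment of $W$, and so excludes the heavy-tailed distributions used to model traffic.

The better of the two estimators is minimax optimal. For all $N\ge1$ and $q\le1/2$, we prove (Theorem \ref{t:minimax} and Proposition \ref{p:bench}) that
\begin{align}
\R^{\rm count}_w&\ge\frac{N^{-q/(2(1-q))}}{96(1+q\log N)},\label{e:i1}\\
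\R^{\rm time}_w&\asymp\min\Bigl\{1,\frac{K^{2w+1}}{\sqrt{Nq^3}}\Bigr\},\qquad K=\min\{q^{-1/2},\log(e+Nq^3)\},\label{e:i2}\\
\R^{\rm seq}_w&\asymp\min\Bigl\{1,\frac1{\sqrt{Nq^3}}\Bigr\},\label{e:i3}
\end{align}
where the constants in $\asymp$ depend only on $w$. Relation \eqref{e:i2} is the main result. It shows that time stamps reduce the required number of flows from exponential to cubic in $1/q$. It also shows that they are as informative as sequence numbers, up to a power of $\log(e+Nq^3)$. Finally, Theorem \ref{t:l1} gives the minimax rate for the entire p.m.f.\ under polynomial tail bounds.

The bounds \eqref{e:i1} and \eqref{e:i3} are included for comparison. The threshold $q=1/2$ for counts was observed in \cite{HV} and studied through Fisher information by Murai et al.\ \cite{MRTW}. The exponent in \eqref{e:i1} is that of lossy population recovery, determined by Polyanskiy, Suresh and Wu \cite{PSW}; see also \cite{DOS,PW}. Our proof of \eqref{e:i1} adapts their complex-analytic method and keeps track of the dependence on $q$. Fisher information with sequence numbers was analyzed in \cite{RTYB,TV}. Sampled times have been used to infer flow durations \cite{AP2}, and to fit parametric interrenewal distributions when $f_W$ is supplied \cite{RBRS}. We know of no earlier result showing that they improve the rate for $f_W$.

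Several tools come from elsewhere. Exponential weights are used to make inversion series converge in the decompounding literature \cite{BG,BP}, where the distribution of the number of summands is known. Extrapolation by Chebyshev polynomials is classical; see \cite{DT,WY} for related uses. Our lower bound uses an entire function of the type constructed by Ingham \cite{Ing}.

The results are theoretical. They rely on the renewal model, including the independence of $W$ and the $D_i$, and no attempt is made to optimize constants.

\subsection{Structure of the paper}

Section \ref{s:prelim} fixes notation and states two standard tools. Section \ref{s:forward} derives the identities on which the estimators rest. Section \ref{s:inverse} contains the estimators, the results, and the proofs of the two main theorems. The remaining proofs are in Appendix \ref{s:proofs}.

\section{Notation and other preliminaries}\label{s:prelim}

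We abbreviate $f=f_W$, $S=W_q$ and $V=V_q$, and put
\[
p=1-q,\qquad n=Nq^3,\qquad \pi_s=P(S=s),\qquad G(x)=\sum_{w\ge1}f(w)x^w.
\]
When $S\le1$, we set $V=D_{q,1}=0$. Since $D_1>0$, the function $\phi$ is a decreasing homeomorphism from $[0,\infty]$ onto $[0,1]$, with the convention $e^{-\infty}=0$.

The average over the $N$ observations is denoted by $\PN$, and $\GN=\sqrt N(\PN-E)$. Empirical frequencies are $\widehat\pi_s=\PN1_{\{S=s\}}$. For a random variable $Z$, $\|Z\|_2=(EZ^2)^{1/2}$. For a sequence $\Delta$, $\|\Delta\|_1=\sum_j|\Delta(j)|$ and $G_\Delta(\zeta)=\sum_j\Delta(j)\zeta^j$. Constants $c,C$ are positive and absolute, and subscripts indicate any dependence.

The following maximal inequality is proved in Appendix \ref{s:proofs}.

\begin{lem}\label{l:max}
Let $Y$ and $T\ge0$ be functions of $X$, and suppose that $\sigma^2=E[Y^2e^{-2v_1T}]<\infty$. Then
\[
\Bigl\|\sup_{v\ge v_1}\bigl|\GN[Ye^{-vT}]\bigr|\Bigr\|_2\le4\sigma.
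\]
\end{lem}

For lower bounds we use Le Cam's two-point method \cite[Chapter 2]{Tsy}. Let $P_0,P_1$ be two laws of one observation, with parameters $\theta_0,\theta_1$ in a normed space. If the total variation distance between $P_0^{\otimes N}$ and $P_1^{\otimes N}$ is at most $2/3$, then every estimator satisfies
\begin{equation}\label{e:lecam}
\max_{i=0,1}E_i\|\widehat\theta-\theta_i\|\ge\|\theta_1-\theta_0\|/6.
\end{equation}
If $\chi^2(P_1,P_0)\le1/N$, this distance is at most $\frac12\sqrt{e-1}$, which is strictly less than $2/3$.

The two laws will usually be constructed as follows. Let $f^*$ be a p.m.f., and let $\Delta$ be a real sequence with $\sum_j\Delta(j)=0$ and $0<\|\Delta\|_1\le1/2$. Then
\begin{equation}\label{e:pair}
f^0=\tfrac12f^*+\tfrac12|\Delta|/\|\Delta\|_1,\qquad f^1=f^0+\Delta
\end{equation}
are p.m.f.'s. For fixed $F_D$, the law $P_f$ of an observation is linear in $f$, and $f^0\ge f^*/2$. Hence
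\begin{equation}\label{e:chi}
\chi^2(P_{f^1},P_{f^0})\le2\int\frac{(dP_\Delta)^2}{dP_{f^*}},\qquad\text{where }P_\Delta=P_{f^1}-P_{f^0}.
\end{equation}

\section{From the renewal process to the sampled process}\label{s:forward}

\subsection{Positions of the sampled renewals}

Let $M_i$ be the number of original interrenewal times which make up $D_{q,i}$. Let $M=\sum_iM_i$, with $M=0$ if $S\le1$. Define
\[
g(m)=\sum_{w>m}(w-m)p^{w-m-1}f(w),\quad m\ge0,\qquad H(x)=\sum_{m\ge1}g(m)x^{m-1}.
\]
Then $\pi_1=qg(0)$. Fix $k\ge1$ and positive integers $m_1,\dots,m_k$ with sum $m$. If $W=w>m$, there are $w-m$ ways to place $k+1$ sampled renewals with these spacings, and each has probability $q^{k+1}p^{w-k-1}$. Therefore
\begin{equation}\label{e:law}
P(S=k+1,M_1=m_1,\dots,M_k=m_k)=q^{k+1}p^{m-k}g(m).
\end{equation}
Given this event, the $D_{q,i}$ are independent with laws $F_D^{*m_i}$. This description is contained in \cite[Theorem 3.2]{AP}.

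Summing \eqref{e:law} over the $\binom{m-1}{k-1}$ choices of the $m_i$ gives, for $m\ge1$,
\begin{equation}\label{e:span}
P(M=m)=q^2g(m).
\end{equation}
It also shows that, given $M=m$, the variable $S-2$ is binomial with parameters $(m-1,q)$ and is independent of $V$, which has law $F_D^{*m}$.

\begin{lem}\label{l:g}
For $w\ge1$ and $|x|\le1$,
\begin{align}
f(w)&=g(w-1)-2p\,g(w)+p^2g(w+1),\label{e:fg}\\
G(x)&=\pi_0+(x-p)\pi_1/q+(x-p)^2H(x).\label{e:GH}
\end{align}
Moreover, $g(m)\le1/q$ for all $m$, and the numbers $a_m=p^{m-1}g(m)$ satisfy
\begin{equation}\label{e:am}
a_m\le\sqrt{2\pi_2}/q,\qquad m\ge1.
\end{equation}
\end{lem}

\begin{proof}
On the right-hand side of \eqref{e:fg}, the coefficient of $f(w)$ is $1$. For $j\ge1$, the coefficient of $f(w+j)$ is $p^j((j+1)-2j+(j-1))=0$. Relation \eqref{e:GH} follows by averaging the identity
\[
x^w=p^w+wp^{w-1}(x-p)+(x-p)^2\sum_{m=1}^{w-1}(w-m)p^{w-m-1}x^{m-1}
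\]
with respect to $f$. Next, $jp^{j-1}\le1+p+\dots+p^{j-1}\le1/q$, which gives $g(m)\le1/q$. Finally, $a_m=\sum_{w>m}(w-m)p^{w-2}f(w)\le a_1$. By Jensen's inequality,
\[
a_1^2\le\sum_{w\ge2}w(w-1)p^{w-2}f(w)=2\pi_2/q^2.\qedhere
\]
\end{proof}

\subsection{Sampled times}

Let $L_s(v)=E[e^{-vD_{q,1}};S=s]$ for $s=2,3$. For $u\in(0,1)$, define
\begin{equation}\label{e:psi}
\psi_{v,u}(X)=q\bigl(e^{-vD_{q,1}}-u\bigr)1_{\{S=2\}}+p(1-u)e^{-vD_{q,1}}1_{\{S=3\}},
\end{equation}
and put $b(v)=q\pi_2+pL_3(v)$.

\begin{prop}\label{p:id}
Let $v\in[0,\infty]$ and write $\phi=\phi(v)$.
\begin{enumerate}
\item[(i)] If $\phi\le q/8$, then \eqref{e:key} holds for all $m\ge1$, and $E[Y_m^2e^{-vV}]\le2\phi/q^3$.
\item[(ii)] We have $L_2(v)=q^2\phi H(p\phi)\le\pi_2\phi$. If $\phi<1$, then $pL_3(v)\le q\pi_2\phi/(1-\phi)$.
\item[(iii)] For every $u\in(0,1)$, $E\psi_{v,u}=(\phi-u)\,b(v)$.
\end{enumerate}
\end{prop}

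\begin{proof}
(i) Conditioning on $M$ and using \eqref{e:span}, we obtain for $z\ge0$
\[
E[z^{S-2}e^{-vV};S\ge2]=q^2\sum_{m\ge1}g(m)\phi^m(p+qz)^{m-1}.
\]
The binomial theorem gives $|Y_m|\le q^{-2}((1+p)/q)^{S-2}1_{\{S\ge2\}}$. Take $z=(1+p)^2/q^2$, so that $p+qz=(1+3p)/q\le4/q$. Then
\[
E[Y_m^2e^{-vV}]\le q^{-2}\phi H(4\phi/q)\le q^{-2}\phi H(1/2)\le2\phi/q^3.
\]
In particular, $Y_me^{-vV}$ is integrable. If $B$ is binomial with parameters $(l,q)$, then
\[
E\Bigl[\binom Bj(-p)^{B-j}q^{-B}\Bigr]=p^{l-j}\binom lj\sum_{i=j}^{l}\binom{l-j}{i-j}(-1)^{i-j}=1_{\{l=j\}}.
\]
Taking $B=S-2$ and $j=m-1$ gives $E[Y_me^{-vV}\mid M]=q^{-2}\phi^m1_{\{M=m\}}$. Now \eqref{e:key} follows from \eqref{e:span}.

(ii) By \eqref{e:law},
\[
\pi_2=q^2\sum_{m\ge1}a_m,\qquad L_2(v)=q^2\sum_{m\ge1}a_m\phi^m,\qquad pL_3(v)=q^3\sum_{m\ge1}a_m\sum_{j=1}^{m-1}\phi^j.
\]
The assertions follow directly.

(iii) The same formulas give
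\[
p(1-\phi)L_3(v)=q^3\sum_{m\ge1}a_m(\phi-\phi^m)=q\phi\pi_2-qL_2(v).
\]
Thus $E\psi_{v,u}=qL_2(v)-qu\pi_2+p(1-u)L_3(v)$ vanishes at $u=\phi$. It is affine in $u$, with slope $-b(v)$.
\end{proof}

\section{From the sampled process to the number of renewals}\label{s:inverse}

\subsection{Choice of the damping}

Fix $0<u\le1/4$. If $\widehat\pi_2>0$, the function $v\mapsto\PN\psi_{v,u}$ is continuous and strictly decreasing. It is positive at $0$ and negative at $\infty$. Let $\widehat v=\widehat v(u)$ be its zero. If $\widehat\pi_2=0$, set $\widehat v=\infty$. In both cases,
\begin{equation}\label{e:vhat}
\PN\psi_{\widehat v,u}=0.
\end{equation}
We write $\bar u=\phi(\widehat v)$, and define $v_*$ by $\phi(v_*)=2u$.

When $\pi_2$ is small, $\bar u$ need not be close to $u$. In that case the quantities to be estimated are small too, by \eqref{e:am}. The next lemma is normalized to take advantage of this.

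\begin{lem}\label{l:cal}
For all $q$, $f_W$ and $F_D$, the variable
\[
\rho=\frac{\sqrt{\pi_2}}{q}\min\Bigl\{1,\frac{|\bar u-u|}{u}\Bigr\}
\]
satisfies $\|\rho\|_2\le9/\sqrt{nu}$.
\end{lem}

\begin{proof}
We may assume that $\pi_2>0$. Let $Z=\sup_{v\in[v_*,\infty]}|(\PN-E)\psi_{v,u}|$, and recall that $b\ge q\pi_2$. If $\widehat v\ge v_*$, then \eqref{e:vhat} and Proposition \ref{p:id}(iii) give $q\pi_2|\bar u-u|\le Z$. If $\widehat v<v_*$, then $\PN\psi_{v_*,u}\le0$ by monotonicity, while $E\psi_{v_*,u}\ge uq\pi_2$. Hence $uq\pi_2\le Z$. In both cases,
\[
\rho\le\frac{Z}{uq^2\sqrt{\pi_2}}.
\]
Write $\psi_{v,u}=Y_\circ e^{-vD_{q,1}}-qu1_{\{S=2\}}$, where $Y_\circ=q1_{\{S=2\}}+p(1-u)1_{\{S=3\}}$. By Proposition \ref{p:id}(ii) and $2u\le1/2$,
\[
E[Y_\circ^2e^{-2v_*D_{q,1}}]\le q^2L_2(v_*)+p^2L_3(v_*)\le2uq^2\pi_2+4upq\pi_2\le4uq\pi_2.
\]
Lemma \ref{l:max} now yields $\sqrt N\|Z\|_2\le8\sqrt{uq\pi_2}+qu\sqrt{\pi_2}\le9\sqrt{uq\pi_2}$, and the result follows.
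\end{proof}

\subsection{Asymptotic normality}

Take $u=q/16$ and $\widehat v=\widehat v(u)$. Define $\widehat g(0)=\widehat\pi_1/q$, and for $m,w\ge1$,
\begin{equation}\label{e:est}
\widehat g(m)=u^{-m}\,\PN[Y_me^{-\widehat vV}],\qquad \widehat f(w)=\widehat g(w-1)-2p\,\widehat g(w)+p^2\widehat g(w+1).
\end{equation}
To describe the limit, let $v_0$ solve $\phi(v_0)=u$. Put $\eta_0=q^{-1}1_{\{S=1\}}-g(0)$ and
\[
\eta_m=u^{-m}Y_me^{-v_0V}-g(m)-\frac{m\,g(m)}{u\,b(v_0)}\,\psi_{v_0,u},\qquad \xi_w=\eta_{w-1}-2p\,\eta_w+p^2\eta_{w+1}.
\]

\begin{theo}\label{t:clt}
Let $q\in(0,1)$, let $f_W$ be any p.m.f.\ on $\Nset$ with $f_W(1)<1$, and let $F_D$ be any distribution on $(0,\infty)$. Then each $\xi_w$ has mean zero and finite variance, and
\[
\sqrt N\bigl(\widehat f(w)-f_W(w)\bigr)=\GN\xi_w+o_P(1),\qquad N\to\infty.
\]
Consequently, $\{\sqrt N(\widehat f(w)-f_W(w))\}_{w\in\Nset}$ converges in the sense of finite-dimensional distributions to a centered Gaussian sequence with covariances $E\xi_w\xi_{w'}$.

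These covariances are consistently estimated by $\PN\widehat\xi_w\widehat\xi_{w'}$. Here $\widehat\xi_w$ is obtained from $\xi_w$ by replacing $v_0$, $g$ and $b(v_0)$ with $\widehat v$, $\widehat g$ and $q\widehat\pi_2+p\PN[e^{-\widehat vD_{q,1}}1_{\{S=3\}}]$.
\end{theo}

\begin{proof}
The moments of $\xi_w$ are given by Proposition \ref{p:id}, since $\phi(v_*)=q/8$ and $v_0>v_*$. As $f_W(1)<1$, we have $\pi_2>0$. Lemma \ref{l:cal} therefore gives $\bar u\to u$ and $\widehat v\to v_0$ in probability.

Fix $v_1\in(v_*,v_0)$, and let $(Y,T)$ be either $(Y_m,V)$ or $(Y_\circ,D_{q,1})$. Then
\[
E[Y^2T^2e^{-2v_1T}]\le\sup_{t\ge0}\bigl(t^2e^{-v_1t}\bigr)\,E[Y^2e^{-v_*T}]<\infty.
\]
Applying Lemma \ref{l:max} to $(YT,T)$, we see that the derivative of $v\mapsto\GN[Ye^{-vT}]$ is $O_P(1)$ uniformly in $v\ge v_1$. Hence
\[
\GN[Ye^{-vT}]\big|_{v=\widehat v}=\GN[Ye^{-v_0T}]+o_P(1).
\]
For the pair $(Y_\circ,D_{q,1})$, this combines with \eqref{e:vhat} and Proposition \ref{p:id}(iii) to give
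\[
0=\GN\psi_{v_0,u}+\sqrt N(\bar u-u)\,b(\widehat v)+o_P(1).
\]
Since $b(\widehat v)\to b(v_0)>0$, we get $\sqrt N(\bar u-u)=-\GN\psi_{v_0,u}/b(v_0)+o_P(1)$. For the pair $(Y_m,V)$, it combines with \eqref{e:key} to give
\begin{align*}
\sqrt N(\widehat g(m)-g(m))&=u^{-m}\GN[Y_me^{-v_0V}]+g(m)u^{-m}\sqrt N(\bar u^m-u^m)+o_P(1)\\
&=\GN\eta_m+o_P(1).
\end{align*}
The expansion of $\widehat f(w)$ now follows from \eqref{e:fg}.

Finally, the functions $Y_me^{-vV}$ and $\psi_{v,u}$ are continuous in $v$ and have square-integrable envelopes on $v\ge v_1$. They and their pairwise products thus obey the law of large numbers uniformly near $v_0$. This proves the consistency of the covariance estimator.
\end{proof}

In particular, whenever $E\xi_w^2>0$, the usual normal confidence interval for $f_W(w)$ is asymptotically valid. It involves no unverifiable tail condition and no unknown tuning parameter.

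\subsection{Optimal rates}

\begin{theo}\label{t:minimax}
For every $w\ge1$ there are constants $c_w,C_w>0$ with the following property. For all $q\in(0,1/2]$ and $N\ge1$,
\[
c_w\min\Bigl\{1,\frac{K^{2w+1}}{\sqrt{Nq^3}}\Bigr\}\le\R^{\rm time}_w(N,q)\le C_w\min\Bigl\{1,\frac{K^{2w+1}}{\sqrt{Nq^3}}\Bigr\},
\]
where $K=\min\{q^{-1/2},\log(e+Nq^3)\}$. The lower bound holds even for estimators which are given $F_D$.
\end{theo}

\begin{rem}
There are two regimes. For fixed $q$ and large $N$, the minimax error is of order $q^{-w-2}N^{-1/2}$. It is attained by a truncated version of \eqref{e:est}. When $\log(e+Nq^3)\le q^{-1/2}$, the error depends on $N$ and $q$ only through $Nq^3$, and is attained by the interpolation estimator \eqref{e:cheb} below. When $q$ varies with $N$, uniformly consistent estimation is possible if and only if $Nq^3\to\infty$.
\end{rem}

\subsubsection{The upper bound}

Both estimators are analyzed through the next lemma. For $0<u\le1/4$ and a function $Y$ of $X$ vanishing on $\{S\le1\}$, let $\mathcal A_u(Y)$ be the projection of $\PN[Ye^{-\widehat v(u)V}]$ onto the interval $[-\widehat\tau,\widehat\tau]$, where $\widehat\tau=6u\sqrt{\widehat\pi_2}/q$.

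\begin{lem}\label{l:plug}
Suppose that $E[Y^2e^{-v_*V}]\le4u/q^3$. Suppose also that $E[Ye^{-vV}]=\kappa(\phi(v))$ for $v\ge v_*$, where $\kappa(0)=0$ and $|\kappa'|\le6\sqrt{\pi_2}/q$ on $[0,2u]$. Then
\[
\|\mathcal A_u(Y)-\kappa(u)\|_2\le122\sqrt{u/n}.
\]
\end{lem}

\begin{proof}
Let $\tau=6u\sqrt{\pi_2}/q$, so that $|\kappa(u)|\le\tau$. Let $Z=\sup_{v\ge v_*}|(\PN-E)[Ye^{-vV}]|$. The projections of a number onto $[-\tau,\tau]$ and onto $[-\widehat\tau,\widehat\tau]$ differ by at most $|\widehat\tau-\tau|$. Therefore
\[
|\mathcal A_u(Y)-\kappa(u)|\le|\widehat\tau-\tau|+\min\bigl\{2\tau,\ |\PN[Ye^{-\widehat vV}]-\kappa(u)|\bigr\}.
\]
If $\bar u\le2u$, the minimum is at most $Z+|\kappa(\bar u)-\kappa(u)|\le Z+6u\rho$. If $\bar u>2u$, it is at most $2\tau=12u\rho$.

Since $E(\sqrt{\widehat\pi_2}-\sqrt{\pi_2})^2\le1/N$, we have $\|\widehat\tau-\tau\|_2\le6\sqrt{u/n}$. Lemma \ref{l:max} gives $\|Z\|_2\le8\sqrt{u/n}$, and Lemma \ref{l:cal} gives $\|12u\rho\|_2\le108\sqrt{u/n}$. Adding the three bounds completes the proof.
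\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:minimax}]
The estimator $0$ has error at most $1$. It remains to obtain the bound $C_wK^{2w+1}/\sqrt n$ with each of the two terms of the minimum in place of $K$.

\emph{Step 1: the damped estimator.} Take $u=q/16$, $Y=Y_m$ and $\kappa(y)=g(m)y^m$. For $y\le2u$ we have $y/p\le1/8$, so by \eqref{e:am},
\[
\kappa'(y)=ma_m(y/p)^{m-1}\le\sqrt{2\pi_2}/q.
\]
The other hypotheses of Lemma \ref{l:plug} hold by Proposition \ref{p:id}(i). Thus $u^{-m}\mathcal A_u(Y_m)$ estimates $g(m)$ with error at most $122u^{1/2-m}/\sqrt n$. The same bound holds for $\widehat g(0)$, whose error is at most $1/(q\sqrt N)$. Substituting these estimators in \eqref{e:fg}, we estimate $f(w)$ with error at most
\[
488\,(16/q)^{w+1/2}/\sqrt n.
\]
This is the required bound with $q^{-1/2}$ in place of $K$.

\emph{Step 2: the generating function near the origin.} Let $0<x\le1/8$ and $u=x/p\le1/4$. Take $Y=q^{-2}1_{\{S=2\}}$. By Proposition \ref{p:id}(ii), the corresponding function is $\kappa(y)=yH(py)=\sum_ma_my^m$. On $[0,1/2]$, \eqref{e:am} gives $\kappa'\le4\sqrt{2\pi_2}/q\le6\sqrt{\pi_2}/q$. Since $a_m\le1/q$,
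\[
E[Y^2e^{-v_*V}]=q^{-2}\kappa(2u)\le4u/q^3.
\]
So Lemma \ref{l:plug} applies. In view of \eqref{e:GH}, define
\[
\widehat G(x)=\widehat\pi_0+(x-p)\widehat\pi_1/q+(x-p)^2u^{-1}\mathcal A_u(Y).
\]
Then
\begin{equation}\label{e:Ghat}
\|\widehat G(x)-G(x)\|_2\le\frac1{\sqrt N}+\frac1{q\sqrt N}+\frac{122}{\sqrt{nu}}\le\frac{124}{\sqrt{nx}}.
\end{equation}

\emph{Step 3: interpolation.} Let $d=\lceil\log(e+n)\rceil\ge2$, $\beta=1/8$ and $\beta_0=\beta/d^2$. Define the nodes
\[
x_j=\frac{\beta+\beta_0}2-\frac{\beta-\beta_0}2\cos\frac{j\pi}d\in[\beta_0,\beta],\qquad j=0,\dots,d.
\]
Write the associated Lagrange polynomials as
\[
\prod_{i\ne j}\frac{x-x_i}{x_j-x_i}=\sum_{w=0}^d\lambda_{j,w}x^w,
\]
and put $\Lambda_w=\sum_j|\lambda_{j,w}|$. For $1\le w\le d$, the interpolation estimator is
\begin{equation}\label{e:cheb}
\check f(w)=\sum_{j=0}^d\lambda_{j,w}\widehat G(x_j).
\end{equation}
Interpolation reproduces the Taylor polynomial of $G$ of degree $d$. On $[0,\beta]$, this polynomial differs from $G$ by at most $8^{-d}\le n^{-1/2}$. By \eqref{e:Ghat} and Minkowski's inequality,
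\begin{equation}\label{e:cheberr}
\|\check f(w)-f(w)\|_2\le\Lambda_w\Bigl(\frac{124}{\sqrt{n\beta_0}}+\frac1{\sqrt n}\Bigr)\le\frac{352\,d\,\Lambda_w}{\sqrt n}.
\end{equation}

We now bound $\Lambda_w$. The nodes are positive and increasing, so $\lambda_{j,w}$ has sign $(-1)^{j+w}$. Let $\mathcal T_d$ be the Chebyshev polynomial of degree $d$. The polynomial $Q(x)=\mathcal T_d((\beta+\beta_0-2x)/(\beta-\beta_0))$ takes the value $(-1)^j$ at $x_j$. Hence, for $r>0$,
\begin{equation}\label{e:Lambda}
\sum_{w=0}^d\Lambda_wr^w=Q(-r)=\mathcal T_d\Bigl(1+\frac{2(\beta_0+r)}{\beta-\beta_0}\Bigr)\le11\,e^{7d\sqrt r}.
\end{equation}
Here we used $\mathcal T_d(1+y)\le e^{d\sqrt{2y}}$ for $y\ge0$, and $\beta-\beta_0\ge3/32$. Taking $r=d^{-2}$ gives $\Lambda_w\le Cd^{2w}$. So for $w\le d$, the error of $\check f(w)$ is at most $Cd^{2w+1}/\sqrt n$, and $d\le2\log(e+n)$. If $w>d$, then $n<e^w$, and the estimator $0$ already satisfies the required bound.
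\end{proof}

\subsubsection{The lower bound}

We perturb $f$ by sequences $\Delta$ of the form
\begin{equation}\label{e:pert}
G_\Delta(\zeta)=(\zeta-p)^2H_\Delta(\zeta),\qquad H_\Delta(0)=H_\Delta(1)=0,
\end{equation}
where $H_\Delta(\zeta)=\sum_{m\ge1}g_\Delta(m)\zeta^{m-1}$ is entire with real coefficients. Such a sequence is supported on $\Nset$ and sums to zero. It does not change $\pi_0=G(p)$ or $\pi_1=qG'(p)$. By \eqref{e:GH}, it changes $g(m)$ by $g_\Delta(m)$ for $m\ge1$.

Suppose that, given $S$ and the $M_i$, the $i$th observed time has density $\varphi_{M_i}$, independently over $i$. By \eqref{e:law} and the residue theorem, the density of $P_\Delta$ on $\{S=k+1\}$ is
\begin{equation}\label{e:contour}
\delta_k(y_1,\dots,y_k)=\frac{q^{k+1}}{2\pi i}\oint_{|\zeta|=1}H_\Delta(\zeta)\prod_{l=1}^ke_\zeta(y_l)\,d\zeta,\qquad e_\zeta(y)=\sum_{m\ge1}\frac{p^{m-1}\varphi_m(y)}{\zeta^m}.
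\end{equation}
In the two cases where we use this formula, the series converges absolutely and uniformly on the circle.

As the reference p.m.f.\ in \eqref{e:pair}, we take $f^*(j)=qp^{j-1}$. Its sequence $g$ is
\begin{equation}\label{e:gstar}
g^*(m)=\frac{p^m}{q(1+p)^2}\ge\frac{p^m}{4q}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:minimax}]
\emph{Step 1: a limiting experiment.} Let $F_D$ be the law of $e^{\theta U}$, where $U$ is uniform on $(0,1)$, and replace each observed time $t$ by $\theta^{-1}\log t$. We claim that, as $\theta\to\infty$, the transformed sum of $m$ interrenewal times converges in total variation to the maximum of $m$ independent uniform variables. This maximum has density $\varphi_m(y)=my^{m-1}$ on $(0,1)$.

The claim is trivial for $m=1$. For $m\ge2$, condition on the $m-1$ smallest of the uniform variables, and let $y_0$ be the largest of these. The maximum $U'$ is then uniform on $(y_0,1)$. The transformed sum is $\theta^{-1}\log(e^{\theta U'}+A)$, for a constant $0<A\le(m-1)e^{\theta y_0}$. This is an increasing function of $U'$ with derivative at most $1$, whose range contains $(y_0+\theta^{-1}\log m,1)$. The total variation distance between the two conditional laws is therefore at most
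\[
\min\Bigl\{1,\frac{\log m}{\theta(1-y_0)}\Bigr\}.
\]
The claim follows by dominated convergence.

Summing over the countably many values of $(S,M_1,M_2,\dots)$, we find that for any $f$, the law of the transformed observation converges in total variation. The limit is the law in which the times have the densities $\varphi_m$. It now suffices to construct a pair \eqref{e:pair} with $\chi^2\le1/N$ in this limiting experiment. For a sufficiently large $\theta$, common to both hypotheses, \eqref{e:lecam} will then apply in the original experiment.

In the limiting experiment, $e_\zeta(y)=\zeta/(\zeta-py)^2$. Keeping only the term $m_1=\dots=m_k=1$ in \eqref{e:law}, we see that the density of $P_{f^*}$ on $\{S=k+1\}$ is at least $q^{k+1}g^*(k)\ge(qp)^k/4$. So \eqref{e:chi} gives
\begin{equation}\label{e:chisum}
\chi^2\le8\sum_{k\ge1}(qp)^{-k}\,\|\delta_k\|^2_{L^2((0,1)^k)}.
\end{equation}

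\emph{Step 2: an entire function and a contour.} Define
\[
\Theta(t)=\prod_{j\ge1}\frac{\sin(\sqrt t/j^2)}{\sqrt t/j^2},\qquad \Omega=\{t_1+it_2:\ t_1\ge-1,\ |t_2|\le(2+t_1)^{2/3}\}.
\]
The function $\Theta$ is entire, has real coefficients, and satisfies $\Theta(0)=1$. For $h>0$, the absolute values of the Taylor coefficients of $\zeta\mapsto\Theta(h^2\zeta)$ sum to at most
\begin{equation}\label{e:Thetal1}
\prod_{j\ge1}\frac{\sinh(h/j^2)}{h/j^2}\le e^{\pi^2h/6}\le e^{2h}.
\end{equation}
Recall that $|\sin z/z|\le e^{|{\rm Im}\,z|}\min\{1,1/|z|\}$. Each factor of $\Theta(t)$ with $j^2\le|t|^{1/2}/2$ thus gains a factor $1/2$, and
\[
|\Theta(t)|\le2\exp\bigl(2|{\rm Im}\sqrt t|-c|t|^{1/4}\bigr).
\]
If $t\in\Omega$ and $t_1\ge1$, then $|{\rm Im}\sqrt t|\le|t_2|/(2\sqrt{t_1})\le2|t|^{1/6}$. The rest of $\Omega$ is bounded. Consequently, with new constants,
\begin{equation}\label{e:decay}
|\Theta(t)|\le C\exp(-c|t|^{1/4}),\qquad t\in\Omega.
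\end{equation}

The boundary $\Gamma$ of $\Omega$ is chosen so that
\begin{equation}\label{e:kernel}
\int_0^\infty\frac{|t|^2}{|t-x|^4}\,dx\le\pi,\qquad t\in\Gamma.
\end{equation}
Indeed, on the segment $t_1=-1$ the integral is at most $2\int_0^\infty(1+x)^{-4}dx=2/3$. On the two curves, $|t|^2\le2(2+t_1)^2$ and
\[
\int_{-\infty}^\infty\frac{dx}{|t-x|^4}=\frac{\pi}{2|t_2|^3}=\frac\pi{2(2+t_1)^2}.
\]

\emph{Step 3: the perturbation.} Let $h=K/8$, which is at least $1/8$. For a constant $\eps_w>0$ to be chosen, put
\[
\eps=\frac{\eps_wh}{\sqrt{\max\{n,1\}}},\qquad H_\Delta(\zeta)=\eps\,(1-\zeta)(h^2\zeta)^w\,\Theta(h^2\zeta).
\]
Define $\Delta$ by \eqref{e:pert}. Then $\Delta(w)=p^2\eps h^{2w}$. By \eqref{e:Thetal1} and $h\le\frac18\log(e+n)$,
\[
\|\Delta\|_1\le8\eps h^{2w}e^{2h}\le8\eps_w\frac{(\log(e+n))^{2w+1}(e+n)^{1/4}}{\sqrt{\max\{n,1\}}}.
\]
For small $\eps_w$, this is at most $1/2$ for all $n>0$.

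Substitute $t=h^2\zeta$ in \eqref{e:contour}. All the poles lie in $[0,ph^2]$, so by \eqref{e:decay} the contour can be moved to $\Gamma$:
\[
\delta_k(y)=\frac{q^{k+1}\eps}{2\pi i\,h^2}\int_\Gamma\Bigl(1-\frac t{h^2}\Bigr)t^w\Theta(t)\prod_{l=1}^k\frac{h^2t}{(t-ph^2y_l)^2}\,dt.
\]
By \eqref{e:kernel}, each factor of the product has squared $L^2(0,1)$ norm at most $\pi h^2/p$. By \eqref{e:decay},
\[
B_w=\frac1{2\pi}\int_\Gamma(1+64|t|)\,|t|^w|\Theta(t)|\,|dt|<\infty.
\]
Minkowski's integral inequality therefore gives
\[
\|\delta_k\|_{L^2((0,1)^k)}\le B_w\,q^{k+1}\eps h^{-2}(\pi h^2/p)^{k/2}.
\]
Since $qh^2\le1/64$ and $p\ge1/2$, we have $\pi qh^2/p^2\le4\pi qh^2<1/2$. Hence \eqref{e:chisum} becomes
\[
\chi^2\le\frac{8B_w^2\eps^2q^2}{h^4}\sum_{k\ge1}\Bigl(\frac{\pi qh^2}{p^2}\Bigr)^k\le\frac{64\pi B_w^2\eps^2q^3}{h^2}\le\frac{64\pi B_w^2\eps_w^2}{N}.
\]
For small $\eps_w$, this is at most $1/N$. By \eqref{e:lecam},
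\[
\R^{\rm time}_w\ge\frac{\Delta(w)}6\ge\frac{c_wK^{2w+1}}{\sqrt{\max\{n,1\}}}.
\]
As $K\ge1$, this implies the asserted lower bound.
\end{proof}

\subsection{Comparison with counts and with sequence numbers}

See Appendix \ref{s:proofs} for the proof of the next result.

\begin{prop}\label{p:bench}
For all $q\in(0,1/2]$ and $N,w\ge1$, relations \eqref{e:i1} and \eqref{e:i3} hold. The lower bound in \eqref{e:i3} holds for each fixed and known $F_D$.
\end{prop}

\begin{rem}
Let $\delta<1/96$. The proof of \eqref{e:i1} shows that an error $\delta$ cannot be reached from counts unless
\[
N\ge(96\delta)^{-(1-q)/q}.
\]
With time stamps, Theorem \ref{t:minimax} shows that $N\ge C_wq^{-3}\delta^{-2}\log^{4w+2}(1/\delta)$ suffices.

The factor $K^{2w+1}$ in that theorem is forced by very dispersed interrenewal distributions. For a particular $F_D$ it may be smaller, but by Proposition \ref{p:bench} the error over all $f_W$ is never below the order of $\min\{1,(Nq^3)^{-1/2}\}$.
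\end{rem}

\subsection{The entire distribution}

Let $\check f(w)$ be given by \eqref{e:cheb} for $w\le d/65$, and set $\check f(w)=0$ for larger $w$. For $\alpha>0$, let $\mathcal F_\alpha$ be the class of p.m.f.'s such that $P(W>x)\le x^{-\alpha}$ for all $x\ge1$. The following theorem is proved in Appendix \ref{s:proofs}.

\begin{theo}\label{t:l1}
Let $q\le1/2$ and $Nq^3\ge1$. For all $f_W$ and $F_D$,
\begin{equation}\label{e:l1}
E\|\check f-f_W\|_1\le C(Nq^3)^{-1/5}+P\Bigl(W>\frac{\log(Nq^3)}{65}\Bigr).
\end{equation}
If $N\ge q^{-4}$, then
\[
c_\alpha(\log N)^{-\alpha}\le\inf_{\widehat f}\ \sup_{f_W\in\mathcal F_\alpha,\,F_D}E\|\widehat f-f_W\|_1\le C_\alpha(\log N)^{-\alpha}.
\]
The constants do not depend on $q$. The lower bound holds even when $F_D$ is known to be exponential.
\end{theo}

Thus every flow size distribution is recovered in total variation as soon as $Nq^3\to\infty$. Under heavy tails the overall rate is logarithmic, although each individual probability is estimated at the parametric rate.

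\appendix
\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma \ref{l:max}]
Let $(Y_{(k)},T_{(k)})$, $k\le N$, be the sample of $(Y,T)$ arranged by increasing $T$, and let $\epsilon_k$ be independent random signs. By symmetrization, the squared norm in the lemma is at most
\[
\frac4N\,E\sup_{v\ge v_1}\Bigl|\sum_{k=1}^N\epsilon_kY_{(k)}e^{-vT_{(k)}}\Bigr|^2.
\]
The weights $e^{-(v-v_1)T_{(k)}}$ lie in $[0,1]$ and are nonincreasing in $k$. Summation by parts therefore bounds the absolute value by
\[
\max_{j\le N}\Bigl|\sum_{k\le j}\epsilon_kY_{(k)}e^{-v_1T_{(k)}}\Bigr|.
\]
By Doob's inequality, applied conditionally on the sample, the second moment of this maximum is at most $4N\sigma^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bench}]
\emph{Counts.} Take $W=w+W'$, where $W'$ has values in $\{0,1,\dots\}$. Then $W_q$ is the sum of the sampled count $W'_q$ and an independent binomial variable with known parameters. It thus suffices to bound the error in estimating $P(W'=0)$ from $N$ copies of $W_q'$.

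Let $f^*$ be the mixture, over $t$ uniform on $(0,1)$, of the geometric distributions on $\{0,1,\dots\}$ with means $t/(q(1-t))$. Under $f^*$,
\[
P(W'_q=s)=\int_0^1(1-t)t^s\,dt=\frac1{(s+1)(s+2)}.
\]
Put $\gamma=(q/2p)\log N$ and $\eps=1/(16(1+\gamma))$. Let $G_\Delta=\eps A$, where
\[
A(\zeta)=(1-\zeta)^2\exp\Bigl(-\gamma\frac{1+\zeta}{1-\zeta}\Bigr),\qquad A'(\zeta)=-2(1-\zeta+\gamma)\exp\Bigl(-\gamma\frac{1+\zeta}{1-\zeta}\Bigr).
\]
In the unit disc, $|A'|\le4+2\gamma$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\|\Delta\|_1\le\eps\Bigl(1+\frac\pi{\sqrt6}(4+2\gamma)\Bigr)\le\frac7{16}.
\]
Also, $\sum_j\Delta(j)=\eps A(1-)=0$ and $\Delta(0)=\eps e^{-\gamma}$.

The generating function of $P_\Delta$ is $\eps A(p+qz)$. For $\zeta=p+qz$ with $|z|<1$,
\[
{\rm Re}\,\frac{1+\zeta}{1-\zeta}=\frac pq+\frac1q\,{\rm Re}\,\frac{1+z}{1-z}\ge\frac pq.
\]
Since $e^{-\gamma p/q}=N^{-1/2}$, this generating function is bounded by $4\eps/\sqrt N$, and its derivative is bounded by $(4+2\gamma)\eps/\sqrt N$. We have $(s+1)(s+2)\le6s^2$ for $s\ge1$. So \eqref{e:chi} and Parseval's identity give
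\[
\chi^2\le\frac{2\eps^2}N\bigl(32+6(4+2\gamma)^2\bigr)\le\frac{256\,\eps^2(1+\gamma)^2}N=\frac1N.
\]
By \eqref{e:lecam},
\[
\R^{\rm count}_w\ge\frac{e^{-\gamma}}{96(1+\gamma)}.
\]
As $\gamma\le q\log N$, this proves \eqref{e:i1}. As $1+\gamma\le e^\gamma$, it also gives $\R^{\rm count}_w\ge N^{-q/p}/96$.

\emph{Sequence numbers.} Now $M$ is observed. By \eqref{e:span}, $q^{-2}\PN1_{\{M=m\}}$ is unbiased for $g(m)$, $m\ge1$, with variance at most $g(m)/(Nq^2)\le1/n$. The variance of $\widehat g(0)$ is also at most $1/n$. By \eqref{e:fg}, $\R^{\rm seq}_w\le4/\sqrt n$. The estimator $0$ gives $\R^{\rm seq}_w\le1$.

For the lower bound, fix any $F_D$. Use \eqref{e:pair} with $f^*(j)=qp^{j-1}$, and take $H_\Delta(\zeta)=\eps\zeta^w(1-\zeta)$ in \eqref{e:pert}. Then $\Delta(w)=p^2\eps$ and $\|\Delta\|_1\le8\eps$. By \eqref{e:law}, the ratio $dP_\Delta/dP_{f^*}$ equals $g_\Delta(M)/g^*(M)$ on $\{S\ge2\}$ and vanishes elsewhere. Hence, by \eqref{e:span} and \eqref{e:gstar},
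\[
\chi^2\le2q^2\sum_{m=w+1}^{w+2}\frac{\eps^2}{g^*(m)}\le2^{w+6}q^3\eps^2.
\]
Take $\eps=2^{-w-4}/\sqrt{\max\{n,1\}}$ and apply \eqref{e:lecam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:l1}]
\emph{Upper bounds.} Take $r=56^{-2}$ in \eqref{e:Lambda}. Since $2\log56<65/8$,
\[
\sum_{w\le d/65}\Lambda_w\le11\,r^{-d/65}e^{d/8}\le11\,e^{d/4}.
\]
By \eqref{e:cheberr}, the indices $w\le d/65$ contribute at most $Cde^{d/4}/\sqrt n\le C'n^{-1/5}$ to the expected error. The other indices contribute $P(W>d/65)$. This proves \eqref{e:l1}. If $N\ge q^{-4}$, then $n\ge N^{1/4}$, and the upper bound over $\mathcal F_\alpha$ follows.

\emph{Lower bound.} Let $F_D$ be exponential with mean $1$. For an integer $J\ge2$, use \eqref{e:pert} with
\[
H_\Delta(\zeta)=\eps\bigl(\zeta(1-\zeta)/2\bigr)^J,\qquad\eps=\tfrac12(2J+2)^{-\alpha}.
\]
The sequence $\Delta$ is supported on $\{J,\dots,2J+2\}$ and alternates in sign. Therefore $\|\Delta\|_1=|G_\Delta(-1)|=\eps(1+p)^2$. Let $f^+$ and $f^-$ be obtained from the positive and negative parts of $\Delta$ by placing the remaining mass $1-\|\Delta\|_1/2$ at $w=1$. Both belong to $\mathcal F_\alpha$, and $f^+-f^-=\Delta$.

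In \eqref{e:contour} we now have $e_\zeta(y)=\zeta^{-1}e^{-y(1-p/\zeta)}$, which is analytic for $\zeta\ne0$. Move the contour to the curve $\zeta=r(\omega)e^{i\omega}$, where $r(\omega)=(3+\cos\omega)/4$. Since $p\ge1/2$, we have $r(\omega)\ge q+p\cos\omega$. On this curve,
\[
\int_0^\infty|e_\zeta(y)|\,dy=\frac1{r(\omega)-p\cos\omega}\le\frac1q.
\]
The curve lies in the closed unit disc and avoids $-1$. So $|\zeta(1-\zeta)|/2\le\varrho$ on it, for an absolute constant $\varrho<1$. It follows that $\int|\delta_k|\le C\varrho^J$ for every $k$. Moreover, $\delta_k=0$ for $k>2J+1$, because $g_\Delta(m)=0$ for $m>2J+1$.

The total variation distance between the two laws of the whole sample is thus at most $CNJ\varrho^J$. It is at most $2/3$ for $J=\lceil C'\log N\rceil$ with $C'$ large enough. By \eqref{e:lecam}, the minimax error is at least $\eps/6\ge c_\alpha(\log N)^{-\alpha}$.
\end{proof}

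\end{document}
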